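\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
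\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Av}{Av}

\begin{document}
\title[Stark formulae and their converse]{Non-abelian Stark formulae over function fields and their converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Tan's generalized Stark formulae to non-abelian extensions of a global function field of characteristic $p$, and we prove a converse. The Stickelberger elements of the $p$-extensions of a fixed field are distributed like the reduced norms of random lifts of a single matrix. This determines all the $p$-adic congruences that they satisfy.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Stickelberger elements of Galois extensions of a global function field. The main result, Theorem \ref{t:main}, contains the generalized Stark formula of Tan \cite{tan}, frees it from all commutativity assumptions, and adds a converse. We use it to find the $p$-adic closure and the distribution of the Stickelberger elements (Theorem \ref{t:closure}), and to obtain the optimal form of Tan's congruence (Theorem \ref{t:optimal}). We begin with the notation and with what is known.

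Throughout, $k$ is a global function field of characteristic $p$ with constant field $\F_q$, and $K/k$ is a finite Galois extension with group $\Gamma$, unramified outside a finite non-empty set $S$ of places. We fix a finite set $T$ of places disjoint from $S$, a proper subset $S_0=\{v_1,\dots,v_n\}$ of $S$ whose places split completely in $K$, and a place $w_i$ of $K$ above each $v_i$. The cases $T=\emptyset$ and $n=0$ are allowed. Put $Y=\Spec\cO_S$. Let $S(K)$ be the set of places of $K$ above $S$, and let $U$ be the group of $S(K)$-units congruent to $1$ at the places above $T$.

We call a Galois extension $L/k$ \emph{admissible} if it contains $K$, is unramified outside $S$, and $H=\Gal(L/K)$ is a pro-$p$ group. Put $G=\Gal(L/k)$. For an Artin representation $\tau$ of $G$, let
$$L_{S,T}(\tau,s)=\prod_{v\in T}\det(1-\tau([v])N(v)^{1-s})\prod_{v\notin S}\det(1-\tau([v])N(v)^{-s})^{-1}.$$
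Here $[v]$ is a geometric Frobenius element, which agrees with the normalization of Rubin \cite{rubin}. If $G$ is finite, the \emph{Stickelberger element} $\theta_{L/k}$ is the central element of $\Q[G]$ that acts on each irreducible $\tau$ as $L_{S,T}(\tau,0)$. If $G$ is abelian, possibly infinite, we obtain in the limit an element $\theta_{L/k}\in\Z_p[[G]]$.

Let $I_H$ be the kernel of $\Z_p[[G]]\to\Z_p[[G/H]]$. Its powers are understood to be closed. The local reciprocity maps $\rec_w:K_w^*\to H^{\rm ab}$ define the regulator maps
\begin{equation}\label{e:reg}
\cR_i:U\longrightarrow I_H/I_H^2,\qquad \cR_i(u)=\sum_{\gamma\in\Gamma}\gamma\cdot(\rec_{w_i}(\gamma^{-1}u)-1).
\end{equation}
For abelian $G$, their exterior product is Tan's refined regulator $\cR_{\eta,H}$, which is defined on Rubin's lattice $\bigwedge^n_{S,T}\subset\Q\bigwedge^nU$ (see \cite[\S1, \S4.2]{tan}). Extending work of Hayes \cite{hayes} and a conjecture of Gross \cite{gross}, Tan proved the following, which we state with $\Z_p$-coefficients.

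\begin{theorem}[{\cite[Theorem 5.1]{tan}}]\label{t:tan}
Suppose that $\Gamma$ is abelian, $T\neq\emptyset$ and $n\geq1$. There is a unique $\epsilon\in\Z_{(p)}\bigwedge^n_{S,T}$ such that, for every admissible $L$ that is abelian over $k$, we have $\theta_{L/k}\in I_H^n$ and
$$\theta_{L/k}\equiv\cR_{\eta,H}(\epsilon)\pmod{I_H^{n+1}}.$$
\end{theorem}

This is now part of a larger theory. Burns \cite{burns} proved the leading term conjecture over function fields. Burns, Kurihara and Sano \cite[Corollary 1.2]{bks} deduced from it the conjecture of Mazur--Rubin \cite{mr} and Sano \cite{sano}, which extends Theorem \ref{t:tan} to all primes and to congruences between Rubin--Stark elements. On the non-abelian side, Witte \cite{witte}, building on Emerton--Kisin \cite{ek} and on work of Burns, proved a non-commutative main conjecture at $p$. A non-abelian form of the Mazur--Rubin--Sano conjecture has been proposed by Burns, Puignau, Sano and Seo (see \cite[\S1.1]{bs}).

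These results give conditions that Stickelberger elements must satisfy. They leave open whether there are others, for instance whether a formula of the same kind governs the term after the leading one. In the converse direction, the closest results known to us concern only the leading term: the universal property in \cite[\S4.4]{tan}, and the construction in \cite[\S2]{klt} of $\Z_p$-extensions whose leading coefficient is a unit.

We answer the question completely at the prime $p$. Given a surjection $G\to\Gamma$ with pro-$p$ kernel $H$, a \emph{$G$-extension} is an admissible $L$ together with an isomorphism $\Gal(L/k)\simeq G$ over $\Gamma$. Let $\cS=H^2_c(Y,\Z_p[\Gamma])$ be the Selmer module of $K$. It is an extension of $\Hom(U,\Z_p)$ by the dual of the $p$-part of $\Pic(\cO_{S(K)})$.

\begin{theorem}\label{t:closure}
There is a square matrix $A$ over $\Z_p[\Gamma]$, with cokernel $\cS$, that has the following property. Let $G\to\Gamma$ be any surjection of finite groups whose kernel is a $p$-group, and let $\cL$ be the set of all matrices over $\Z_p[G]$ that lift $A$. Then the $p$-adic closure of the set of Stickelberger elements of $G$-extensions is the set of reduced norms
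$$\{\Nrd(B)\mid B\in\cL\}.$$
If the $G$-extensions are counted layer by layer (Definition \ref{d:layer}), then $\theta_{L/k}$ has the limiting distribution of $\Nrd(B)$, with $B$ Haar-random in $\cL$. For abelian $G$, one may count those of conductor dividing a modulus that tends to infinity at every place of $S$.
\end{theorem}

In Tan's setting this has the following explicit consequences.

\begin{theorem}\label{t:optimal}
Suppose that $n\geq1$ and that $G=\Gamma\times H$ is abelian, with $H$ finitely generated over $\Z_p$.
\begin{enumerate}
\item The closed $\Z_p$-span of the Stickelberger elements of all $G$-extensions is exactly $\sum_{m\geq n}\Fitt_m(\cS)\,I_H^m$.
\item Let $K=k$, $n=|S|-1$ and $H=\Z_p$, so that $\Z_p[[G]]=\Z_p[[t]]$. Then the closure of the set of Stickelberger elements is
$$\Bigl\{\sum_{j\geq0}a_jt^{n+j}\Bigm| a_j\in\Fitt_j(\Z_p\otimes\Pic(\cO_S))\Bigr\}.$$
\item Let $K=k$, $n=|S|-1$, $p\nmid|\Pic(\cO_S)|$, and let $H$ be finite cyclic. There is a set of $G$-extensions, all with the same maps $\cR_i$, whose Stickelberger elements are dense in a coset of $I_H^{n+1}$. Thus the modulus in Theorem \ref{t:tan} cannot be made smaller.
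\end{enumerate}
\end{theorem}

Over the affine line there are neither units nor $p$-class groups to intervene, and we obtain a $p$-adic universality theorem.

\begin{theorem}\label{t:line}
Let $K=k=\F_q(x)$, $S=\{\infty\}$, $T=\emptyset$, and let $G$ be a finite $p$-group. The Stickelberger elements of $G$-extensions are dense in $\Nrd((1-q)^{-1}+I_G)$. If $G$ is abelian, the Taylor expansions of their equivariant $L$-functions are dense in $(1-q^{1-s})^{-1}+I_G[[q^{-s}-1]]$.
\end{theorem}

The closures cannot be omitted, since there are only countably many Stickelberger elements for each finite $G$. Some restriction on $H$ is also needed, since there are only finitely many extensions when $|H|$ is prime to $p$. We prove nothing about $\ell$-adic congruences for $\ell\ne p$.

We now describe Theorem \ref{t:main}. Let $\cG$ be the Galois group of the maximal admissible extension. We construct one matrix $\bA$ over $\Z_p[[\cG]]$ with three properties. Every Stickelberger element is the reduced norm of the corresponding specialization of $\bA$. To first order, the first $n$ columns of $\bA$ are the maps $\cR_i$. Finally, the specializations of $\bA$ are equidistributed among all lifts of its image over $\Z_p[\Gamma]$. The first two properties form an exact non-abelian Stark formula, whose term of lowest order is Theorem \ref{t:tan}. They follow from Witte's theorem and from the description of reciprocity maps as connecting homomorphisms, an idea that we take from \cite{burns,bks}. The third property is the main new point.

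The proof of equidistribution has two parts. The arithmetic part (Section \ref{s:var}) shows that, at every finite level, Artin--Schreier deformations move the matrix in every direction that matters. For the Selmer complex this is a strengthening of Tan's universal property. The Stickelberger element, however, also contains a unit factor that $p$-adic \'etale cohomology does not see. To move this factor independently we prove a non-vanishing result for sums of traces (Proposition \ref{p:trace}). The second part (Section \ref{s:proof}) passes from first order to all orders by Weyl differencing and an induction along a central series. It uses the bias of multilinear forms in the manner of Gowers--Wolf \cite{gw} and Lovett \cite{lovett}. The use of higher differences of twists to prove equidistribution goes back to Smith \cite{smith}, and $p$-adic random matrices were proposed as a model in Iwasawa theory in \cite{ejv}. In contrast with the archimedean results of Katz and Sawin (see \cite{sawin}), the constant field stays fixed.

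\section{Admissible extensions and derivations}\label{s:adm}

This section collects the group theory. Homomorphisms and cocycles are continuous, and modules are left modules unless stated otherwise.

\subsection{The maximal admissible extension}
Let $\cG$ and $\cH$ be the Galois groups of the maximal admissible extension over $k$ and over $K$, and put $\Lambda=\Z_p[[\cG]]$. A $G$-extension is the same as a surjection $\cG\to G$ over $\Gamma$. For any homomorphism $\rho:\cG\to G$, we let $\rho$ also denote the induced maps on group rings and matrices. We define $\theta_\rho$ as before, using the values $L_{S,T}(\tau\circ\rho,0)$.

\begin{lemma}\label{l:lift}
The group $\cH$ is free pro-$p$, and homomorphisms from $\cG$ lift through every surjection of profinite groups with pro-$p$ kernel. The functor $M\mapsto Z^1(\cG,M)$ is exact on finite $\Lambda$-modules, and $Z^1(\cG,M)$ is countably infinite if $M\neq0$.
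\end{lemma}
\begin{proof}
As $Y$ is affine, $\pi_1(Y)$ has cohomological $p$-dimension at most $1$ (\cite[VIII.3]{nsw}). This gives the freeness of $\cH$, and the lifting property for $\pi_1(Y)$ (\cite[I.3.4, I.4.2]{serre}). A lift of a homomorphism from $\cG$ factors through $\cG$, because its restriction over $K$ has pro-$p$ image. Applied to semi-direct products, this shows that $Z^1(\cG,M)=Z^1(\pi_1(Y),M)$ is exact in $M$. It is countable because $\cG$ has countably many open subgroups.

To see that it is infinite, we may assume $pM=0$. Let $M$ be a module over a finite quotient $\Delta=\Gal(K'/k)$, and put $\mathcal E=(M\otimes\cO_{S(K')})^\Delta$. Artin--Schreier theory gives $H^1(Y,M)=\mathcal E/(1-F)\mathcal E$, where $F$ is the $p$th power map on the second factor. By Riemann--Roch, the elements of $\mathcal E$ with poles of order at most $m$ form a space of dimension $cm+O(1)$ with $c>0$. Those lying in $(1-F)\mathcal E$ come from elements with poles of order at most $m/p$. So the quotient is infinite.
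\end{proof}

\subsection{Layered families}
Let $G$ be a finite group, $H$ a normal $p$-subgroup, and $\bar\rho:\cG\to G/H$ a surjection. Fix a chain
$$H=H_0\supset H_1\supset\dots\supset H_s=1$$
of normal subgroups of $G$ with $[H,H_{i-1}]\subset H_i$, for example the lower central series. Then $M_i=H_{i-1}/H_i$ is a $\cG$-module through $\bar\rho$. Above a given lift of $\bar\rho$ to $G/H_{i-1}$, the lifts to $G/H_i$ form a torsor under $Z^1(\cG,M_i)$, with action $(c\rho)(g)=c(g)\rho(g)$.

\begin{definition}\label{d:layer}
Let $Z_i\subset Z^1(\cG,M_i)$ be finite subgroups. Put $\cB_0=\{\bar\rho\}$, and form $\cB_i$ by choosing arbitrarily, above each member of $\cB_{i-1}$, one $Z_i$-orbit of lifts to $G/H_i$. We call $\cB_s$ a \emph{layered family} of type $(Z_1,\dots,Z_s)$. A sequence of layered families is \emph{exhaustive} if, for each $i$, every element of $Z^1(\cG,M_i)$ eventually belongs to $Z_i$.
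\end{definition}

Exhaustive sequences exist by Lemma \ref{l:lift}. If $G$ is abelian and $s=1$, the lifts of conductor dividing a large modulus form a layered family. If each $M_i$ is the trivial module $\F_p$, a layer is given by an equation $y^p-y=b+a$, where $b$ is one solution of the embedding problem. Letting $a\in\cO_S$ run over the functions with poles of order at most $d$ gives a layered family, and $d\to\infty$ gives an exhaustive sequence.

\begin{lemma}\label{l:onto}
Along an exhaustive sequence, the proportion of surjective lifts tends to $1$.
\end{lemma}
\begin{proof}
Consider the $Z_i$-orbit above a surjective member of $\cB_{i-1}$. Suppose that some lift in it has image $G'\neq G/H_i$. Then $M'=G'\cap M_i$ is a proper submodule of $M_i$, and any two lifts with image $G'$ differ by an element of $Z^1(\cG,M')$. Their proportion is therefore at most the inverse of the order of the image of $Z_i$ in $Z^1(\cG,M_i/M')$. This tends to $0$ by Lemma \ref{l:lift}, and there are finitely many $G'$.
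\end{proof}

\subsection{Derivations and free matrices}\label{ss:der}
Let $\Delta$ be a finite quotient of $\cG$, and write $\bar g$ for the image of $g$ in $\Delta$. For a finite $\Z_p[\Delta]$-module $M$ and $c\in Z^1(\cG,M)$, let
$$\partial_c:\Lambda\longrightarrow M\otimes\Z_p[\Delta]$$
be the continuous linear map with $\partial_c(g)=c(g)\otimes\bar g$.

\begin{definition}
A matrix $B\in\Mat_r(\Lambda)$ is \emph{free} if, for all $\Delta$ and $M$, the map $c\mapsto\partial_cB$ from $Z^1(\cG,M)$ to $\Mat_r(M\otimes\Z_p[\Delta])$ is surjective.
\end{definition}

Put $R=\F_p[\Delta]$. Let $\cD\subset\End_{\F_p}(R)$ consist of the operators that are diagonal in the basis $\Delta$. Conjugation by left multiplications makes $\cD$ a free $R$-module of rank one.

\begin{lemma}\label{l:free}
In the definition of freeness it is enough to take $M=\cD$ for each $\Delta$.
\end{lemma}
\begin{proof}
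Surjectivity passes to direct sums and quotients, and so to every $M$ killed by $p$. For general $M$, the map $Z^1(\cG,M)\to Z^1(\cG,M/pM)$ is onto, and Nakayama's lemma applies.
\end{proof}

We identify $\cD\otimes\Z_p[\Delta]$ with $\End_{\F_p}(R)$ by composing operators. For $c\in Z^1(\cG,\cD)$, the formula $g\mapsto(1+\varepsilon c(g))\bar g$ defines an action of $\cG$ on $R[\varepsilon]$, where $\varepsilon^2=0$. A matrix $B\in\Mat_r(\Lambda)$ then acts on $R[\varepsilon]^r$ as $\bar B+\varepsilon\,\partial_cB$, where $\bar B$ is its image in $\Mat_r(R)$. In particular $\partial_c$ satisfies the Leibniz rule.

An element $f\in R$ will always act on $R^r$ by \emph{right} multiplication, so that it commutes with every $\bar B$. For invertible $B$, put
$$\ell_f(B)=\Tr(f\bar B^{-1}\partial_cB),$$
the trace being taken over $\F_p$. We have $\ell_f(BB')=\ell_f(B)+\ell_f(B')$. Hence $\ell_f$ is a homomorphism on $K_1(\Lambda')$, where $\Lambda'$ is the finite quotient of $\Lambda$ that acts on $R[\varepsilon]$. The same formula defines compatible homomorphisms $K_1(\Lambda'[X])\to\F_p[X]$ and $K_1(\Lambda'[[X]])\to\F_p[[X]]$.

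\section{Stickelberger elements as determinants}

In this section we construct a preliminary matrix $\bA^0$. We regard $Y$ as a curve over $\F_p$ and take the degrees of places over $\F_p$.

\subsection{The Frobenius matrix}
For a finite $\Lambda$-module $M$, put $V(M)=H^1_c(Y\otimes_{\F_p}\bar\F_p,M)$.

\begin{lemma}\label{l:frob}
There are an integer $r\geq1$, an exact functor $V'$, a natural isomorphism $M^r\simeq V(M)\oplus V'(M)$, and a matrix $\Phi\in\Mat_r(\Lambda)$ that acts as the geometric Frobenius on $V(M)$ and as $0$ on $V'(M)$.
\end{lemma}
\begin{proof}
Over $\bar\F_p$, the group $H^0_c$ vanishes because $Y$ is affine, and $H^i_c$ vanishes for $i\geq2$ because a complete curve has cohomological $p$-dimension at most $1$. So $V$ is an exact functor with finite values. It is therefore of the form $\Hom_\Lambda(P,-)$ for a compact projective module $P$. The simple $\Lambda$-modules are the finitely many simple $\F_p[\Gamma]$-modules, so $P$ is finitely generated by Nakayama's lemma. Choose $P\oplus P'\simeq\Lambda^r$ and put $V'=\Hom_\Lambda(P',-)$. Finally, every natural endomorphism of $M\mapsto M^r$ is a matrix over $\Lambda$.
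\end{proof}

\subsection{The unit factor}
Witte's theorem \cite[Theorem 0.1]{witte} concerns a perfect complex of sheaves of modules over a finite $\Z_p$-algebra $\Lambda'$, on a separated scheme of finite type over $\F_p$. It says that the ratio in $K_1(\Lambda'[[X]])$ of the $L$-function of the complex to that of its compactly supported cohomology has a canonical preimage in $K_1(\Lambda'[X])$, compatible with change of rings.

We apply it to the finite quotients $\Lambda'$ of $\Lambda$, viewed as sheaves of right $\Lambda'$-modules on $Y$. We obtain compatible classes $E_{\Lambda'}(X)\in K_1(\Lambda'[X])$ with
\begin{equation}\label{e:witte}
\prod_{v\notin S}(1-[v]X^{\deg v})^{-1}=E_{\Lambda'}(X)\cdot(1-X\Phi)\quad\text{in }K_1(\Lambda'[[X]]).
\end{equation}
The units of a finite ring map onto its $K_1$. By compactness, some $E\in\Lambda^*$ has class $E_{\Lambda'}(1)$ for every $\Lambda'$. Put
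$$\bE=\diag\Bigl(E\prod_{v\in T}(1-N(v)[v]),1,\dots,1\Bigr),\qquad\bA^0=\bE\,(1-\Phi).$$
Note that the factors at $T$ are congruent to $1$ modulo $p$.

\begin{lemma}\label{l:det}
For every homomorphism $\rho$ from $\cG$ to a finite group, $\theta_\rho=\Nrd\rho(\bA^0)$. For every finite $\Lambda$-module $M$, there is a natural exact sequence
\begin{equation}\label{e:four}
0\to H^1_c(Y,M)\to M^r\xrightarrow{\ \bA^0\ }M^r\to H^2_c(Y,M)\to0,
\end{equation}
compatible with connecting homomorphisms up to a universal sign.
\end{lemma}
\begin{proof}
Let $\tau$ be an Artin representation over a ring of $p$-adic integers. Apply $\det\circ\tau$ to (\ref{e:witte}) modulo each power of $p$. The Euler product of $\tau$ is then seen to be a power series whose coefficients tend to $0$, with value $\det\tau(E)\det\tau(1-\Phi)$ at $X=1$. It is also the expansion of a rational function of $X=p^{-s}$, which must have the same value. This proves the first assertion. The second follows from the Hochschild--Serre sequence, because $\bE$ is invertible.
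\end{proof}

By passing to the limit, we use (\ref{e:four}) for compact modules as well.

\section{The refined regulator maps}

Here we recover the maps (\ref{e:reg}) from $\bA^0$. Let $A$ be the image of $\bA^0$ in $\Mat_r(\Z_p[\Gamma])$. We use the boundary maps $d_v$ in the exact sequence
\begin{equation}\label{e:loc}
H^i(Y,M)\to\bigoplus_{v\in S}H^i(k_v,M)\xrightarrow{\ \sum d_v\ }H^{i+1}_c(Y,M)\to H^{i+1}(Y,M).
\end{equation}

\subsection{The pairing with units}
Let $M$ be a finite $\Z_p[\Gamma]$-module. Since $H^2(Y,M)=0$, every class in $H^2_c(Y,M)$ has the form $\sum d_v\phi_v$. At a place $w$ of $K$ above $v$, the class $\phi_v$ restricts to a homomorphism $\phi_w$ from the absolute Galois group of $K_w$ to $M$. By the reciprocity law, the rule $u\mapsto\sum_{w\in S(K)}\phi_w(\rec_wu)$ defines a natural map
$$j_M:H^2_c(Y,M)\longrightarrow\Hom_\Gamma(U,M).$$

\begin{lemma}\label{l:units}
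The map $j:\cS\to\Hom_\Gamma(U,\Z_p[\Gamma])$ is surjective. Its kernel is the finite group $\operatorname{Ext}^1_\Z(\Pic(\cO_{S(K)}),\Z_p)$.
\end{lemma}
\begin{proof}
Let $N=\Z/p^m$. By Shapiro's lemma, $j_{N[\Gamma]}$ is the map
$$\coker\Bigl(\Hom(\cH,N)\to\bigoplus_{w\in S(K)}\Hom(K_w^*,N)\Bigr)\longrightarrow\Hom(U,N).$$
Class field theory gives an exact sequence of pro-$p$ groups
$$0\to\Z_p\otimes U\to\prod_{w\in S(K)}\widehat{K_w^*}\to\cH^{\rm ab}\to\Z_p\otimes\Pic(\cO_{S(K)})\to0.$$
The group $\cH^{\rm ab}$ is torsion-free, so $\Z_p\otimes U$ is a direct summand of the product. It follows that $j_{N[\Gamma]}$ is onto, with kernel $\operatorname{Ext}^1_\Z(\Pic(\cO_{S(K)}),N)$. Now let $m\to\infty$.
\end{proof}

\subsection{The first columns}
Identify $k_{v_i}$ with $K_{w_i}$, and consider the classes
$$d_{v_i}(1)\in H^1_c(Y,\Z_p[\Gamma])\subset\Z_p[\Gamma]^r,\qquad 1\leq i\leq n.$$
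Since $S_0\neq S$, the sequence (\ref{e:loc}) shows that they define an injection of right modules $\F_p[\Gamma]^n\to\F_p[\Gamma]^r$. As $\F_p[\Gamma]$ is self-injective, they are part of a basis of $\Z_p[\Gamma]^r$. We may change the isomorphism in Lemma \ref{l:frob} by any element of $\GL_r(\Lambda)$. We assume from now on that it was chosen so that $d_{v_i}(1)$ is the standard basis vector $e_i$. The first $n$ columns of $A$ are then zero.

\begin{proposition}\label{p:reg}
There is a $\Gamma$-isomorphism $\iota$ from $\Z_p\otimes U$ onto the module of row vectors $x$ with $xA=0$, such that
$$\iota(u)\,\bA^0e_i=\cR_i(u)\quad\text{in }I_\cH/I_\cH^2\qquad(u\in U,\ 1\leq i\leq n).$$
\end{proposition}
\begin{proof}
Let $\iota(u)$ be the row vector with entries $j(e_l)(u)$, $1\le l\le r$. Then $\iota$ is the $\Z_p[\Gamma]$-dual of $j$, and by Lemma \ref{l:units} it is an isomorphism onto the dual of $\coker A$. By naturality, $j_M(y)(u)=\iota(u)y$ for every compact $\Z_p[\Gamma]$-module $M$ and every $y\in M^r$.

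Take $M=I_\cH/I_\cH^2$ and consider $0\to M\to\Lambda/I_\cH^2\to\Z_p[\Gamma]\to0$. By (\ref{e:four}), the connecting homomorphism sends $e_i$ to the class of $\pm\bA^0e_i$. It also sends $e_i=d_{v_i}(1)$ to $\pm d_{v_i}\phi$, where $\phi(g)=g-1$ is the image of $1$ under the local connecting homomorphism. The places above $v_i$ are the $\gamma w_i$, and
$$\phi_{\gamma w_i}(\rec_{\gamma w_i}u)=\gamma\cdot\phi(\rec_{w_i}(\gamma^{-1}u)).$$
Hence $j_M(d_{v_i}\phi)=\cR_i$. The signs do not depend on $i$, and we absorb them into $\iota$.
\end{proof}

\section{The main theorem}

We now state the main theorem and deduce from it the theorems of the introduction.

\subsection{The statement}
For a surjection $\bar\rho:\cG\to G/H$, let $\cL(\bar\rho)$ be the set of matrices over $\Z_p[[G]]$ that lift $\bar\rho(\bA)$, where $\bA$ is the matrix below. It is a coset of the compact group $\Mat_r(I_H)$.

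\begin{theorem}\label{t:main}
There is a matrix $\bA\in\Mat_r(\Z_p[[\cG]])$, with image $A$ over $\Z_p[\Gamma]$, that has the following properties.
\begin{enumerate}
\item For every homomorphism $\rho$ from $\cG$ to a finite group $G$,
$$\theta_\rho=\Nrd\rho(\bA),$$
and the cokernel of $\rho(\bA)$ is isomorphic to $H^2_c(Y,\Z_p[G])$.
\item The first $n$ columns of $A$ vanish, and there is a $\Gamma$-isomorphism $\iota:\Z_p\otimes U\to\{x\mid xA=0\}$ with $\iota(u)\,\bA e_i=\cR_i(u)$ in $I_\cH/I_\cH^2$ for $1\le i\le n$.
\item Let $G$ be a finite group, $H$ a normal $p$-subgroup, and $\bar\rho:\cG\to G/H$ a surjection. As $\rho$ runs over the surjective members of an exhaustive sequence of layered families, $\rho(\bA)$ becomes equidistributed in $\cL(\bar\rho)$ for Haar measure.
\item Let $G$ be a topologically finitely generated profinite group, $H$ a closed normal pro-$p$ subgroup, and $\bar\rho:\cG\to G/H$ a surjection. The matrices $\rho(\bA)$, for the surjective lifts $\rho$ of $\bar\rho$, are dense in $\cL(\bar\rho)$.
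\end{enumerate}
\end{theorem}

\subsection{The formula of Tan}
\begin{proof}[Proof of Theorem \ref{t:tan}]
The alternating form
$$\epsilon(y_1,\dots,y_n)=\det(y_1,\dots,y_n,Ae_{n+1},\dots,Ae_r)$$
on $\Z_p[\Gamma]^r$ factors through $\coker A$, and hence through its torsion-free quotient $\Hom_\Gamma(U,\Z_p[\Gamma])$. It vanishes at any character that occurs in $U$ more than $n$ times, because the last $r-n$ columns are then dependent. Thus $\epsilon\in\Z_p\otimes\bigwedge^n_{S,T}$.

It suffices to treat the maximal admissible $L$ that is abelian over $k$. By (1), $\theta_{L/k}=\det\rho(\bA)$. By (2), the first $n$ columns have entries in $I_H$, and modulo $I_H^2$ they map to $\cR_1,\dots,\cR_n$. Expanding along these columns gives $\theta_{L/k}\in I_H^n$, with class $(\cR_1\wedge\dots\wedge\cR_n)(\epsilon)=\cR_{\eta,H}(\epsilon)$.

Push this formula forward to $\Gamma\times\Z_p$, using the constant $\Z_p$-extension of $k$. The left side becomes a Taylor coefficient of a polynomial over $\Z[\Gamma]$, and the right side becomes the classical regulator of $\epsilon$. That regulator is defined over $\Q$ and is injective on $\Q\bigwedge^n_{S,T}$. Therefore $\epsilon$ is rational and unique.
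\end{proof}

\subsection{The converse}
Theorem \ref{t:closure} follows from (1) and (3), with $\bar\rho$ the projection to $\Gamma$, because $\Nrd$ is continuous and $\cL$ is compact. For abelian $G$ as in (4), we see in the same way that the closure of the set of $\theta_\rho$ is $\det\cL(\bar\rho)$.

\begin{proof}[Proof of Theorem \ref{t:optimal}]
The closure consists of the elements $\det(A+C)$ with $C\in\Mat_r(I_H)$. The ideal $\Fitt_m(\cS)$ is generated by the minors of $A$ of size $r-m$, and it is zero for $m<n$. Expanding in the entries of $C$ gives one inclusion in (1). Conversely, take $m\ge1$ positions in distinct rows and columns, and elements $x_1,\dots,x_m\in I_H$. Let $C$ have entry $x_i$ or $0$ in the $i$th position, and $0$ elsewhere. The alternating sum of the $2^m$ determinants is $\pm x_1\cdots x_m$ times the complementary minor of $A$. This gives the other inclusion.

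In (2) and (3), Lemma \ref{l:units} gives $\cS\simeq\Z_p^n\oplus(\Z_p\otimes\Pic(\cO_S))$. At the cost of a unit of $\Z_p$ in all determinants, we may take $A=\diag(d_1,\dots,d_r)$ with $d_r\mid\dots\mid d_1=0$. Put $t=\sigma-1$ for a generator $\sigma$ of $H$. If $C$ has first row $(x_1,\dots,x_r)$, entries $-t$ just below the diagonal, and zeros elsewhere, then
$$\det(A+C)=\sum_{m=1}^rx_mt^{m-1}d_{m+1}\cdots d_r.$$
So every element of the ideal in (1) is a determinant, which proves (2).

In (3), take the extensions whose matrix is congruent modulo $I_H^2$ to $\diag(t,\dots,t,1,\dots,1)$, with $n$ entries $t$. This is an open condition on a lift, and it fixes the maps $\cR_i$. The determinants of such lifts lie in $t^n+I_H^{n+1}$, and varying the first entry gives the whole coset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:line}]
Here $\det A=(1-q)^{-1}$ is a unit. Since $\Z_p[G]$ is local, every lift of $A$ has the same reduced norm as some element of $(1-q)^{-1}+I_G$. All these reduced norms occur, as one sees by scaling a row. For the second assertion, apply (4) to $G\times\Z_p\to\Z_p$, with $\bar\rho$ given by the constant $\Z_p$-extension. Identify $q^{-s}$ with its geometric Frobenius. Then $\theta_\rho$ is the Taylor expansion in question, and $\det\bar\rho(\bA)=(1-q^{1-s})^{-1}$ is again a unit.
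\end{proof}

\section{The first-order variation}\label{s:var}

This section contains the arithmetic part of the proof. Fix a finite quotient $\Delta=\Gal(K'/k)$ of $\cG$, and keep the notation of Section \ref{ss:der}. Put $\cO'=\cO_{S(K')}$ and $Y'=\Spec\cO'$.

\subsection{Artin--Schreier deformations}
For $a\in\cO'$, choose $y$ with $y^p-y=a$, and define a character of $\pi_1(Y')$ by $\chi_a(g)=y-gy$. Then $\chi_a([w])=\Tr a(w)$, the trace to $\F_p$ of the value of $a$ at $w$. Let $N_a$ be $\F_p[\varepsilon]$ with the action $1+\varepsilon\chi_a$, and let $M_a$ be its induction to $\pi_1(Y)$. A choice of coset representatives identifies $M_a$ with the module $R[\varepsilon]$ attached to a cocycle $c_a\in Z^1(\cG,\cD)$. We write $\partial_a=\partial_{c_a}$.

Consider the compact $\cO'$-module
$$Q=\Bigl(\prod_{w\in S(K')}K'_w\Bigr)\Big/\cO',$$
with its $p$th power map $F$. The vector bundle $N_a\otimes\cO_{Y'}$ has the basis $1+y\varepsilon$, $\varepsilon$, in which its Frobenius is $(1+a\varepsilon)F$. Comparing the Artin--Schreier sequences over $Y'$ and over the fields $K'_w$, we find that $R\Gamma_c(Y,M_a)=R\Gamma_c(Y',N_a)$ is the complex
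\begin{equation}\label{e:as}
Q[\varepsilon]\xrightarrow{\ 1-(1+a\varepsilon)F\ }Q[\varepsilon]
\end{equation}
in degrees $1$ and $2$. This description is compatible with the sequence $0\to R\to M_a\to R\to0$ and with extension of the ground field $\F_p$.

Let $\fm$ be the product of the maximal ideals at the places of $S(K')$. It embeds in $Q$ as an open subgroup on which $F$ is topologically nilpotent. Fitting's lemma therefore gives an $F$-stable and $\Delta$-stable decomposition $Q=W\oplus Q^0$. Here $W$ is finite, $F$ is bijective on $W$, and $F^bQ^0\subset\fm\subset Q^0$ for some $b\geq1$. For $a\in\cO'$, let $\br a\in\End_{\F_p}(W)$ be multiplication by $a$ followed by the projection to $W$.

\subsection{The universal property}
By (\ref{e:four}) and (\ref{e:as}), the map $\ker\bar\bA^0\to\coker\bar\bA^0$ induced by $\partial_a\bA^0$ is, up to sign, multiplication by $a$ from $Q^{F=1}$ to $Q/(1-F)Q$.

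\begin{proposition}\label{p:cup}
Every $\F_p$-linear map $Q^{F=1}\to Q/(1-F)Q$ is multiplication by some $a\in\cO'$.
\end{proposition}
\begin{proof}
The residue pairing identifies the dual of $Q$ with $\Omega=\Omega_{\cO'/\F_p}$, and $\Omega$ is the annihilator of $\cO'$ among the tuples of local differentials. Suppose that the assertion fails. Then there are $\F_p$-independent elements $x_1,\dots,x_m\in Q^{F=1}$ and $\F_p$-independent elements $\omega_1,\dots,\omega_m\in\Omega$, with $m\geq1$, such that $\sum x_i\omega_i$ annihilates $\cO'$. Choose representatives $(x_{i,w})_w$ of the $x_i$. There are then $\omega_0\in\Omega$ and $f_i\in\cO'$ with
$$\sum_ix_{i,w}\omega_i=\omega_0,\qquad x_{i,w}^p-x_{i,w}=f_i\qquad\text{for all }w\in S(K').$$

Fix $w$. The $x_{i,w}$ generate a Galois extension of $K'$, and an automorphism of it sends $x_{i,w}$ to $x_{i,w}+c_i$ with $c_i\in\F_p$. The first relation gives $\sum c_i\omega_i=0$, so every $c_i$ is $0$. Hence $x_{i,w}$ lies in $K'$, and so in $\cO'$. After changing the representatives we have $x_{i,w}=0$, whence $f_i=0$ and $\omega_0=0$. At any other place $w'$ we now have $x_{i,w'}\in\F_p$ and $\sum x_{i,w'}\omega_i=0$. Thus every $x_i$ is $0$, a contradiction.
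\end{proof}

\subsection{Sums of traces}
For $m\geq1$ and $\gamma\in\Delta$, let $\Sigma_{m,\gamma}$ be the finite set of closed points $w$ of $Y'$ such that $\gamma x\equiv x^{p^m}\pmod w$ for all $x\in\cO'$. Equivalently, the place $v$ of $k$ below $w$ has degree dividing $m$, and $\gamma$ is the $(m/\deg v)$th power of the arithmetic Frobenius of $w$. For fixed $m$ these sets are disjoint. Put
$$\sigma_{m,\gamma}(a)=\sum_{w\in\Sigma_{m,\gamma}}\Tr a(w).$$
Let $|a|$ be the maximum of $1$ and the orders of the poles of $a$.

\begin{lemma}\label{l:wh}
Let $a,a_1\in\cO'$, with $|a|<p^{m-b}$. Then
\begin{enumerate}
\item $\br{a\,a_1^{p^m}}F^m=\br aF^m\br{a_1}$ on $W$;
\item $\sigma_{m,\gamma}(a)=-\Tr(\br a\gamma^{-1}F^m\mid W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypothesis gives $aF^mQ^0\subset\fm$. Part (1) follows, because $a\,a_1^{p^m}F^mx=aF^m(a_1x)$.

For (2), let $C'$ be the complete curve of $K'$ and $D$ the reduced divisor $S(K')$. The map $x\mapsto a\gamma^{-1}(x)^{p^m}$ on $\cO(-D)$ lies over an endomorphism of $C'$ whose differential is zero. The Woods Hole formula (\cite[III, 6.12]{sga5}, see also \cite{taelman}) then says that its alternating trace on cohomology is the sum of its traces on the fibres at the geometric fixed points. The points of $D$ contribute $0$, since $p^m-|a|\geq2$, and the others contribute $\sigma_{m,\gamma}(a)$. We have $H^0(C',\cO(-D))=0$ and
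$$H^1(C',\cO(-D))=Q/\fm=W\oplus Q^0/\fm,$$
and the operator $a\gamma^{-1}F^m$ kills the second summand.
\end{proof}

For $f=\sum f_\gamma\gamma\in R$, put $\sigma_m=\sum_\gamma f_\gamma\sigma_{m,\gamma}$. If $\br a=0$, the lemma shows that $\sigma_m(a)=0$ for large $m$.

\begin{proposition}\label{p:trace}
If $f\neq0$, there is an $a\in\cO'$ with $\br a=0$ and $\sum_{m\geq1}\sigma_m(a)\neq0$.
\end{proposition}
\begin{proof}
Choose $z\in\cO_S$ with a pole at every place of $S$, and a basis $\xi_1,\dots,\xi_h$ of $\cO'$ over $\F_p[z]$. For $P=(P_i)\in\F_p[x,y]^h$ and $e\geq0$, put
$$a_e=a_e(P)=\sum_i\xi_iP_i(z,z^{p^e}),\qquad a_e'=\sum_i\xi_i^{p^e}P_i(z^{p^e},z).$$
We have $z^{p^m}=z$ on $\Sigma_{m,\gamma}$, and $\sigma_m(a^p)=\sigma_m(a)$. Hence
\begin{equation}\label{e:period}
\sigma_m(a_{e+m})=\sigma_m(a_e)\quad(e\ge0),\qquad\sigma_m(a_e)=\sigma_m(a'_{m-e})\quad(0\leq e\leq m).
\end{equation}
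We shall find a $P$ for which these periodic sequences in $e$ cannot add up to zero. Let $l$ be a large integer. Implied constants do not depend on $l$. Let $\cP$ be the space of all $P$ of degree less than $p^{l+3}$ in each variable. Let $\cP_0$ be the subspace on which $\br{a_e}=\br{a'_e}=0$ for all $e\geq0$.

\smallskip\noindent
(i) \emph{The codimension of $\cP_0$ in $\cP$ is $O(l)$.} Write $P_i=\sum P_{ijj'}x^jy^{j'}$. For $e\geq l+O(1)$, Lemma \ref{l:wh}(1) shows that $\br{a_e}$ and $\br{a_e'}$ both vanish as soon as
$$\sum P_{ijj'}\br{\xi_iz^j}\otimes\br{z^{j'}}=0\quad\text{in }\End(W)\otimes\End(W).$$
This amounts to $O(1)$ linear conditions, and so does each smaller $e$.

\smallskip\noindent
(ii) \emph{If $P\in\cP_0$, $0\leq e<m$ and $\sigma_m(a_e)\neq0$, then}
$$m-l-O(1)\leq e\leq l+O(1).$$
Indeed, $|a_e|\leq p^{l+e+O(1)}$ and $|a'_{m-e}|\leq p^{l+m-e+O(1)}$. By (\ref{e:period}) and Lemma \ref{l:wh}(2), both are at least $p^{m-b}$. In particular $m\leq2l+O(1)$.

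\smallskip\noindent
(iii) \emph{There are $P\in\cP_0$, $m\geq2l-2l^{2/3}$ and $e$ with $\sigma_m(a_e)\neq0$.} Fix $\gamma$ with $f_\gamma\neq0$. Call $m$ good if, for some $w\in\Sigma_{m,\gamma}$, the value $z(w)$ has degree exactly $m$ over $\F_p$. For all large $m$ in a certain arithmetic progression, the Chebotarev theorem gives $\gg p^m/m$ places of $k$ of degree $m$ with arithmetic Frobenius conjugate to $\gamma$. At only $O(p^{m/2})$ of them does $z$ take a value of smaller degree. So these $m$ are good.

Let $\mathcal I=\Z\cap[l-l^{2/3},l]$. There are $\gg l^{4/3}$ pairs $(e,e')\in\mathcal I^2$ with $e+e'$ good. We claim that the corresponding linear forms $P\mapsto\sigma_{e+e'}(a_e(P))$ on $\cP$ are independent. Together with (i), this proves (iii).

Fix such a pair, put $m=e+e'$, and let
$$\Pi=\prod_{j\in\mathcal I\setminus\{e\}}(y-x^{p^j})\prod_{j\in\mathcal I\setminus\{e'\}}(x-y^{p^j}).$$
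The form attached to another pair $(e_1,e_1')$ evaluates $P$ at points where $y=x^{p^{e_1}}$ and $x=y^{p^{e_1'}}$, so it kills every multiple of $\Pi$. On the other hand, $\Pi(z,z^{p^e})$ is non-zero at a point $w$ that makes $m$ good, because distinct elements of $\mathcal I$ are incongruent modulo $m$.

Now let $P$ run over the tuples with $\deg_x<p^e$ and $\deg_y<p^{e'}$. Then $\Pi P\in\cP$, since its degrees are at most $3p^l+l+1$. Moreover $a_e(P)$ runs over all classes in $\cO'/(z^{p^m}-z)$. We can therefore arrange that $a_e(\Pi P)$ has trace $1$ at $w$ and vanishes at all other points of $\bigcup_{\gamma'}\Sigma_{m,\gamma'}$. The form attached to $(e,e')$ takes the value $f_\gamma\neq0$ on this $\Pi P$, and the claim follows.

\smallskip
Take $P$ as in (iii), and put $g_m(X)=\sum_{e=0}^{m-1}\sigma_m(a_e)X^e$. By (ii), there is a largest $N$ with $g_N\neq0$. By (ii) and (iii), $N\geq l$, and $g_N$ is a power of $X$ times a polynomial of degree $O(l^{2/3})$.

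Suppose that the proposition is false. Then $\sum_m\sigma_m(a_e)=0$ for every $e$, that is,
$$\sum_{m\leq N}\frac{g_m(X)}{1-X^m}=0\quad\text{in }\F_p(X).$$
The reduced denominator of the last term thus divides both $1-X^N$ and the least common multiple of the $1-X^m$ with $m<N$. So it divides the least common multiple of the $1-X^d$, for $d$ a proper divisor of $N$. This in turn divides $(1-X^N)/C_N$, where $C_N$ is the $N$th cyclotomic polynomial. Hence $C_N$ divides $g_N$, and Euler's function satisfies $\varphi(N)=O(l^{2/3})$. Since $\varphi(N)\gg N^{3/4}$, this is impossible for large $l$.
\end{proof}

\subsection{The variation of the unit factor}
\begin{lemma}\label{l:unit}
Suppose that $\br a=0$, and form $\ell_f$ with the cocycle $c_a$. Then $\partial_a\Phi=\Xi\bar\Phi-\bar\Phi\Xi$ for some $\Xi\in\End_{\F_p}(R^r)$, and
$$\ell_f(\bE)=\sum_{m\geq1}\sigma_m(a).$$
\end{lemma}
\begin{proof}
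Since $aW\subset Q^0$, the series $s(x)=\sum_{j\geq0}F^j(aF^{-j}x)$ converges for $x\in W$. It satisfies $s(Fx)=aFx+Fs(x)$. Thus $x\mapsto x+\varepsilon s(x)$ intertwines $F$ on $W$ with $(1+a\varepsilon)F$ on $Q[\varepsilon]$. Tensor with $\bar\F_p$ and take the fixed points of the semilinear Frobenius. Those in $Q\otimes\bar\F_p$ lie in $W\otimes\bar\F_p$, so by (\ref{e:as}) we obtain a Galois-equivariant section of $V(M_a)\to V(R)$. On $V'$ we have $\Phi=0$, and any linear section will do. Hence $M_a^r\to R^r$ has a section $1+\varepsilon\Xi$ that commutes with $\Phi$. This is the first assertion, and it implies $\ell_f(1-X\Phi)=0$.

For $v\notin S$, $g=[v]$ and $\gamma\in\Delta$, we have
$$\ell_\gamma\bigl((1-gX^{\deg v})^{-1}\bigr)=\sum_{j\geq1}X^{j\deg v}\sum_{\delta\in\Delta,\ \bar g^j\delta\gamma=\delta}c_a(g)_\delta,$$
where $c_a(g)_\delta$ is the diagonal entry at $\delta$. The orbits of $\bar g$ on $\Delta$ correspond to the places $w$ of $K'$ above $v$. By the definition of an induced module, the sum of the $c_a(g)_\delta$ over an orbit is $\chi_a([w])=\Tr a(w)$. The condition $\bar g^j\delta\gamma=\delta$ says that $w\in\Sigma_{j\deg v,\gamma}$. Applying $\ell_f$ to (\ref{e:witte}) therefore gives $\ell_f(E_{\Lambda'}(X))=\sum_m\sigma_m(a)X^m$. Now put $X=1$, and recall that the factors at $T$ are $1$ modulo $p$.
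\end{proof}

\begin{proposition}\label{p:var}
Let $\beta\in\End_{\F_p}(R^r)$ be non-zero, and suppose that $\bar\bA^0\beta=\beta\bar\bA^0=f$ for some $f\in R$. Then $\Tr(\beta\,\partial_a\bA^0)\neq0$ for some $a\in\cO'$.
\end{proposition}
\begin{proof}
If $f=0$, then $\beta$ is a non-zero map from $\coker\bar\bA^0$ to $\ker\bar\bA^0$, and Proposition \ref{p:cup} applies. If $f\neq0$, take $a$ as in Proposition \ref{p:trace}. By Lemma \ref{l:unit},
$$\partial_a\bA^0=\bigl((\partial_a\bE)\bar\bE^{-1}+\bar\bE\,\Xi\,\bar\bE^{-1}\bigr)\bar\bA^0-\bar\bA^0\,\Xi.$$
Hence $\Tr(\beta\,\partial_a\bA^0)=\ell_f(\bE)+\Tr(f\Xi)-\Tr(f\Xi)\neq0$.
\end{proof}

\section{The proof}\label{s:proof}

We first replace $\bA^0$ by a free matrix, and then show that freeness forces equidistribution.

\subsection{The choice of the matrix}
Let $\cU$ be the compact group of pairs $(P,P')\in\GL_r(\Lambda)^2$ such that $P\equiv P'\equiv1$ modulo $I_\cH$, and $P$ and $P'$ have the same class in $K_1$ of every finite quotient of $\Lambda$.

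\begin{proposition}\label{p:free}
There is a pair $(P,P')\in\cU$ for which $P\bA^0P'^{-1}$ is free.
\end{proposition}
\begin{proof}
Fix $\Delta$ and a non-zero $\beta\in\End_{\F_p}(R^r)$. Let $\cU_\beta$ be the closed set of pairs with
$$\Tr\bigl(\beta\,\partial_c(P\bA^0P'^{-1})\bigr)=0\quad\text{for all }c\in Z^1(\cG,\cD).$$
There are countably many $(\Delta,\beta)$. By Lemma \ref{l:free} and Baire's theorem, it suffices to show that $\cU_\beta$ has empty interior.

Suppose that $(P,P')$ is an interior point, and put $\bA=P\bA^0P'^{-1}$. Let $\mathcal N\subset\cH$ be a small open normal subgroup of $\cG$ with trivial image in $\Delta$. For $B\in\Mat_r(\Lambda)$ and $C\in\Mat_r(I_{\mathcal N})$, the pair $(1+BC,1+CB)$ lies in $\cU$ and is close to the identity. Since $\bar C=0$, multiplying $(P,P')$ by it changes $\partial_c\bA$ by $\bar B(\partial_cC)\bar\bA-\bar\bA(\partial_cC)\bar B$. Therefore
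\begin{equation}\label{e:gauge}
\Tr\bigl((\bar\bA\beta\bar B-\bar B\beta\bar\bA)\,\partial_cC\bigr)=0\quad\text{for all }B,\ C,\ c.
\end{equation}

The values $c(g)$, for $g\in\mathcal N$ and all $c$, span a submodule $\cD'$ of $\cD$. By the exactness in Lemma \ref{l:lift}, every cocycle with values in $\cD/\cD'$ vanishes on $\mathcal N$. So there are only finitely many of them, and the same lemma gives $\cD'=\cD$. As $\partial_c((g-1)g')=c(g)\bar g'$ for $g\in\mathcal N$, the operators $\partial_cC$ span $\End_{\F_p}(R^r)$.

By (\ref{e:gauge}), $\bar\bA\beta\bar B=\bar B\beta\bar\bA$ for all $B$. Thus $\bar\bA\beta=\beta\bar\bA$, and this operator commutes with $\Mat_r(R)$. It is therefore right multiplication by some $f\in R$. Put $\beta_0=\bar P'^{-1}\beta\bar P$. Then $\bar\bA^0\beta_0=\beta_0\bar\bA^0=f$, and for every $c$ the Leibniz rule gives
$$0=\Tr(\beta\,\partial_c\bA)=\Tr(\beta_0\,\partial_c\bA^0)+\ell_f(P)-\ell_f(P')=\Tr(\beta_0\,\partial_c\bA^0).$$
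This contradicts Proposition \ref{p:var}.
\end{proof}

\subsection{The end of the proof}
\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\bA=P\bA^0P'^{-1}$ be free, with $(P,P')\in\cU$.

\medskip\noindent
\textbf{Step 1}: \emph{parts (1) and (2).}

Part (1) follows from Lemma \ref{l:det}, because $P$ and $P'$ have the same reduced norms. The image of $\bA$ over $\Z_p[\Gamma]$ is still $A$. For $i\leq n$ we have $\bA e_i\equiv\bA^0e_i+Ay$ modulo $I_\cH^2$, where $y=P'^{-1}e_i-e_i$. Since $\iota(u)A=0$, part (2) follows from Proposition \ref{p:reg}.

\medskip\noindent
\textbf{Step 2}: \emph{differencing in the top layer.}

We turn to (3), and write $\Av$ for an average. By Lemma \ref{l:onto}, we may include the lifts that are not surjective. By Weyl's criterion, we must show that
\begin{equation}\label{e:weyl}
\Av_{\rho\in\cB_s}\psi(\rho(\bA))\longrightarrow0
\end{equation}
for every continuous character $\psi$ of the additive group $\Mat_r(\Z_p[G])$ that is non-trivial on $\Mat_r(I_H)$. We prove this for all $G$ at once, by induction on $s\ge1$.

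Put $M=H_{s-1}$ and $J=I_M$. If $\psi$ is trivial on $\Mat_r(J)$, then $s\geq2$, and we apply the induction hypothesis to $G/M$. Otherwise, since the powers of $J$ tend to $0$, there is an $m\geq1$ such that $\psi$ is trivial on $\Mat_r(J^{m+1})$ but not on $\Mat_r(J^m)$. Let $G'=M^m\rtimes G/M$, and define a surjective linear map
$$\kappa:\Z_p[G']\to J^m/J^{m+1},\qquad(h_1,\dots,h_m;gM)\mapsto(h_1-1)\cdots(h_m-1)g.$$
The right side is additive in each $h_i$.

Let $\rho$ be a lift of $\rho'\in\cB_{s-1}$. The $m$-fold difference of $c\mapsto(c\rho)(g)$ in the directions $c_1,\dots,c_m$ is $\prod_i(c_i(g)-1)\cdot c(g)\rho(g)$. Modulo $J^{m+1}$ it equals $\kappa(c_1(g),\dots,c_m(g);\rho'(g))$, which does not depend on $c$. By linearity and continuity, the same holds with $\bA$ in place of $g$. Applying the Cauchy--Schwarz inequality $m$ times on each $Z_s$-orbit, and then averaging over $\rho'$, we obtain
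\begin{equation}\label{e:cs}
\Bigl|\Av_{\rho\in\cB_s}\psi(\rho(\bA))\Bigr|^{2^m}\leq\Av_{\rho'\in\cB_{s-1}}\ \Av_{c_1,\dots,c_m\in Z_s}\psi\kappa\bigl((c_1,\dots,c_m;\rho')(\bA)\bigr).
\end{equation}
Here $(c_1,\dots,c_m;\rho')$ is a homomorphism $\cG\to G'$.

\medskip\noindent
\textbf{Step 3}: \emph{the case $s=1$.}

Now $\rho'=\bar\rho$. Write $b(c_1,\dots,c_m)$ for the term on the right of (\ref{e:cs}). It is a character in each variable. The average of a character over a finite group is $0$ or $1$, and it cannot decrease on passing to a subgroup. Fix a member $Z$ of our sequence of groups $Z_1$. Once $Z\subset Z_1$, we may restrict $c_1,\dots,c_{m-1}$ to $Z$, one after another. So the right side of (\ref{e:cs}) is at most the proportion of tuples $(c_1,\dots,c_{m-1})\in Z^{m-1}$ for which $b(c_1,\dots,c_{m-1},\cdot)$ is trivial on $Z_1$.

Suppose that $(c_1,\dots,c_{m-1};\bar\rho)$ maps $\cG$ onto $\Delta=M^{m-1}\rtimes G/M$. The map $\kappa$ induces a surjection $M\otimes\Z_p[\Delta]\to J^m/J^{m+1}$, and $b(c_1,\dots,c_{m-1},c)$ is the value of $\psi$ on the image of $\partial_c\bA$. As $\bA$ is free, this character of $c$ is non-trivial on $Z^1(\cG,M)$, and hence eventually on $Z_1$.

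The upper limit of the right side of (\ref{e:cs}) is therefore at most the proportion of tuples in $Z^{m-1}$ for which $(c_1,\dots,c_{m-1};\bar\rho)$ is not surjective. By Lemma \ref{l:onto}, this proportion tends to $0$ as $Z$ grows. This proves (\ref{e:weyl}) for $s=1$.

\medskip\noindent
\textbf{Step 4}: \emph{the case $s\geq2$.}

Since $M$ is central in $H$, the kernel of $G'\to G/H$ is the direct product $H'=M^m\times H/M$. The chain
$$H'\supset H_1/M\supset\dots\supset H_{s-1}/M=1$$
is a central series of $H'$, it consists of normal subgroups of $G'$, and it has only $s-1$ steps. The homomorphisms $(c_1,\dots,c_m;\rho')$ in (\ref{e:cs}) form a layered family for this chain, of type
$$(Z_s^m\times Z_1,\ Z_2,\ \dots,\ Z_{s-1}),$$
and the resulting sequence is exhaustive. The map $\kappa$ vanishes on the subgroup $G/M$ of $G'$, so it sends $I_{H'}$ onto $J^m/J^{m+1}$. Thus $\psi\kappa$ is non-trivial on $\Mat_r(I_{H'})$. By the induction hypothesis, the right side of (\ref{e:cs}) tends to $0$. This completes the proof of (3).

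\medskip\noindent
\textbf{Step 5}: \emph{part (4).}

The group $G$ has an open normal pro-$p$ subgroup $G_1$. The Frattini subgroup of $G_1$ is open, because $G$ is finitely generated. Let $N$ be an open normal subgroup of $G$ contained in it, and let $B\in\cL(\bar\rho)$. By (3), applied to $G/N\to G/NH$, there is a surjection $\rho_N:\cG\to G/N$ that is compatible with $\bar\rho$ and for which $\rho_N(\bA)$ is as close as we wish to the image of $B$.

Together, $\rho_N$ and $\bar\rho$ define a homomorphism to $G/(N\cap H)$. By Lemma \ref{l:lift}, it lifts to a homomorphism $\rho:\cG\to G$. This $\rho$ is surjective modulo the Frattini subgroup of $G_1$, and hence surjective. Since $N$ can be taken arbitrarily small, $B$ is a limit of matrices $\rho(\bA)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{burns} D. Burns, \emph{Congruences between derivatives of geometric $L$-functions}, with an appendix by D. Burns, K. F. Lai and K.-S. Tan, Invent. Math. 184 (2011).
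\bibitem{bks} D. Burns, M. Kurihara and T. Sano, \emph{On zeta elements for $\mathbb G_m$}, Doc. Math. 21 (2016); arXiv:1407.6409.
\bibitem{bs} D. Burns and T. Sano, \emph{On non-commutative Iwasawa theory and derivatives of Euler systems}, arXiv:2211.00276.
\bibitem{ejv} J. Ellenberg, S. Jain and A. Venkatesh, \emph{Modeling $\lambda$-invariants by $p$-adic random matrices}, Comm. Pure Appl. Math. 64 (2011).
\bibitem{ek} M. Emerton and M. Kisin, \emph{Unit $L$-functions and a conjecture of Katz}, Ann. of Math. 153 (2001).
\bibitem{gw} W. T. Gowers and J. Wolf, \emph{Linear forms and higher-degree uniformity for functions on $\F_p^n$}, arXiv:1002.2208.
\bibitem{gross} B. Gross, \emph{On the values of abelian $L$-functions at $s=0$}, J. Fac. Sci. Univ. Tokyo 35 (1988).
\bibitem{sga5} A. Grothendieck et al., \emph{Cohomologie $\ell$-adique et fonctions $L$} (SGA 5), Lecture Notes in Math. 589, Springer, 1977.
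\bibitem{hayes} D. Hayes, \emph{The refined $\mathfrak p$-adic abelian Stark conjecture in function fields}, Invent. Math. 94 (1988).
\bibitem{klt} K.-L. Kueh, K. F. Lai and K.-S. Tan, \emph{On Iwasawa theory over function fields}, arXiv:math/0701060.
\bibitem{lovett} S. Lovett, \emph{The analytic rank of tensors and its applications}, arXiv:1806.09179.
\bibitem{mr} B. Mazur and K. Rubin, \emph{Refined class number formulas for $\mathbb G_m$}, J. Th\'eor. Nombres Bordeaux 28 (2016).
\bibitem{nsw} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.
\bibitem{rubin} K. Rubin, \emph{A Stark conjecture ``over $\mathbf Z$'' for abelian $L$-functions with multiple zeros}, Ann. Inst. Fourier 46 (1996).
\bibitem{sano} T. Sano, \emph{Refined abelian Stark conjectures and the equivariant leading term conjecture of Burns}, Compos. Math. 150 (2014).
\bibitem{sawin} W. Sawin, \emph{The equidistribution of $L$-functions of twists by Witt vector Dirichlet characters over function fields}, arXiv:1805.04330.
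\bibitem{serre} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.
\bibitem{smith} A. Smith, \emph{$2^\infty$-Selmer groups, $2^\infty$-class groups, and Goldfeld's conjecture}, arXiv:1702.02325.
\bibitem{taelman} L. Taelman, \emph{Sheaves and functions modulo $p$: lectures on the Woods Hole trace formula}, London Math. Soc. Lecture Note Series, Cambridge Univ. Press.
\bibitem{tan} K.-S. Tan, \emph{Generalized Stark formulae over function fields}, Trans. Amer. Math. Soc. 361 (2009); arXiv:math/0701061.
\bibitem{witte} M. Witte, \emph{Unit $L$-functions for \'etale sheaves of modules over noncommutative rings}, J. Th\'eor. Nombres Bordeaux 28 (2016); arXiv:1309.2493.
\end{thebibliography}

\end{document}
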